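\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hilb}{\textup{Hilb}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Skew Lines and Conics on Cubic Hypersurfaces]{Hilbert Scheme of a Pair of Skew Lines and Conics of the Second Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H(X)$ be the Hilbert scheme of a pair of skew lines on a smooth cubic hypersurface $X$ of dimension at least four. We give a short proof of Y. Zhang's theorems that $H(X)$ is normal, is smooth for general $X$, and is singular when $X$ has a higher triple line. The converse of the last statement needs a correction. We prove that $H(X)$ is smooth if and only if $X$ has no higher triple line and no plane along which a linear space of codimension three is tangent, and that the second condition cannot be omitted in any dimension. The proof writes $H(X)$ as the zero scheme of a section of a vector bundle and reduces transversality to a statement about three plane conics.
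\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. Unions of two disjoint lines in $\bbP^n$, together with their flat limits, form a component $H(\bbP^n)$ of $\Hilb^{2m+2}(\bbP^n)$. Chen, Coskun, and Nollet described it.

\begin{theorem}[{\cite[Thm. 1.1, Cor. 2.8]{CCN}}]\label{thm_CCN}
For $n\ge3$, the variety $H(\bbP^n)$ is smooth of dimension $4n-4$. Each of its members lies in a $3$-plane, and in suitable coordinates on that $3$-plane it has one of the ideals
\begin{align*}
&\textup{(I)}\ \ (x,y)\cap(z,w), &&\textup{(II)}\ \ (z^2,\,yw-xz,\,zw,\,w^2),\\
&\textup{(III)}\ \ (z^2-y^2,\,yw,\,zw,\,w^2), &&\textup{(IV)}\ \ (z^2,\,yw,\,zw,\,w^2).
\end{align*}
\end{theorem}

Our subject is the corresponding component for a cubic hypersurface.

\subsection{Cubic hypersurfaces}
Let $X=\{f=0\}\subseteq\bbP^n$ be a smooth cubic with $n\ge4$. Its Fano variety of lines $F$ is irreducible of dimension $2n-6$ \cite{AK}. The \textit{Hilbert scheme of a pair of skew lines} $H(X)$ is the closure in $\Hilb^{2m+2}(X)$ of the locus of pairs of disjoint lines, with its reduced structure. We give a new proof of the following theorem of Zhang.

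\begin{theorem}[{\cite{Z3}, \cite[Thm. 1.3, 1.4]{Z}}]\label{thm_main}
$H(X)$ is smooth for every smooth cubic threefold, and for a general cubic hypersurface of dimension at least four.
\end{theorem}

\subsection{Higher triple lines}
To identify the exceptions, Zhang introduced \textit{higher triple lines} (Definition \ref{def_htl}). According to \cite[Thm. 1.6]{Z}, when $\dim(X)\ge4$ the variety $H(X)$ is smooth exactly when there are no such lines. We find a second source of singularities. Call a plane in $X$ \textit{of the second type} if some $\bbP^{n-3}$ is tangent to $X$ at all of its points. On a cubic fourfold every plane has this property.

\begin{theorem}\label{thm_precise}
Let $X$ be a smooth cubic hypersurface with $\dim(X)\ge4$. The following are equivalent.
\begin{enumerate}
\item $H(X)$ is smooth.
\item $X$ has no higher triple line and no plane of the second type.
\end{enumerate}
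\end{theorem}

\begin{proposition}\label{prop_example}
In every dimension at least four, there is a smooth cubic hypersurface with a plane of the second type and no higher triple line. A general cubic fourfold containing a plane is an example.
\end{proposition}

So the ``if'' direction of \cite[Thm. 1.6]{Z} is false as stated; Remark \ref{rmk_gap} locates the missing case. Theorem \ref{thm_precise} proves the ``only if'' direction in full, and the ``if'' direction for all cubics for which it holds.

\subsection{Singularities of $H(X)$}
We determine the singular locus in Corollary \ref{cor_sing}, and deduce the following. In \cite[Prop. 1.7]{Z}, the first property is stated for $H(X)$ and the second for a double cover of it.

\begin{proposition}\label{prop_normal}
$H(X)$ is normal and has at worst hypersurface singularities.
\end{proposition}

\subsection{Strategy of the proof}
The equation $f$ gives a section $\sigma$ of a globally generated bundle of rank $8$ on $H(\bbP^n)$. A rough dimension count shows that its zero scheme is $H(X)$. The general cubic is then handled by Bertini's theorem.

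For a given cubic, we must decide where $d\sigma$ is onto. Moving a subscheme by linear transformations already produces all cubics in the Jacobian ideal of $f$. For types (I) and (II) this is enough. A subscheme of type (III) or (IV) contains a conic $C$, and what is left is the degree three part of $\C[x,y,z]/(W)$, where $W$ is spanned by the equation of $C$ and the partials of $f$ on its plane. This is zero unless $W$ is a net. For a double line, $W$ being a net is the higher triple line condition. For two distinct lines, it forces their plane to lie in $X$ and be of the second type.

\subsection{Relations to other work}
\subsubsection*{Zhang's proof}
In \cite{Z}, a double cover of $H(X)$ is obtained by blowing up $F\times F$ twice. The second center is a non-transverse intersection. It is studied through a Jacobian matrix with $n+6$ rows, a bound on the dimension of the locus of higher triple lines, and a depth estimate, and the conclusions are then descended to $H(X)$. We need none of these steps, and we use no result of \cite{Z} or \cite{Z3}. Apart from textbook facts, our inputs are Theorem \ref{thm_CCN} and the irreducibility and dimension of $F$.

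\subsubsection*{Twisted cubics and planes}
The zero scheme description is standard for lines \cite{AK}. Lehn, Lehn, Sorger, and van Straten \cite[\S1]{LLSvS} use it for twisted cubics, building on work of Ellingsrud and Str\o mme, and we follow their setup. Their smoothness theorem for cubic fourfolds also excludes planes. On a cubic fivefold, planes of the second type are the singular points of the scheme of planes, by Collino \cite{Col} (see \cite[Prop. 2.2]{Mb}). Lemma \ref{lemma_algebra} is the analogue of his criterion for conics.

\medskip
\noindent\textbf{Structure of the Paper}. Section \ref{sec_conics} expresses higher triple lines in terms of conics. Section \ref{sec_zero} constructs $\sigma$, Section \ref{sec_tangent} computes its derivative, and Section \ref{sec_reduced} identifies its zero scheme with $H(X)$. The main theorems follow in Section \ref{sec_main}. Section \ref{sec_count} proves Proposition \ref{prop_example} and is not used elsewhere.

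\medskip
\noindent\textbf{Notations}.
\begin{itemize}
\item $V=\C^{n+1}$ and $S=\C[x_0,\ldots,x_n]$; a subscript denotes a graded piece
\item $J\subseteq S$, the Jacobian ideal of $f$, generated by $J_2=\{\partial_vf\mid v\in V\}$
\item $I_T\subseteq S$, the saturated ideal of a subscheme $T\subseteq\bbP^n$
\item $T_pX$, the projective tangent hyperplane at $p$
\item a \textit{conic} is any plane curve of degree two; a \textit{double line} is a non-reduced conic
\end{itemize}

\section{Lines and Conics on Cubic Hypersurfaces}\label{sec_conics}

\subsection{The second type}
For a subscheme $T\subseteq X$, put
$$K_T=\{v\in V\mid \partial_vf|_T=0\}.$$
Since $X$ is smooth, $J_2$ has no base points. Hence $\codim K_T=\dim J_2|_T\ge\dim T+1$.

\begin{definition}
A line, conic, or plane $T\subseteq X$ is \textit{of the second type} if $\codim K_T=\dim T+1$.
\end{definition}

For a linear space $T$ we have $T\subseteq\bbP(K_T)=\bigcap_{p\in T}T_pX$. So for lines this is the notion of Clemens and Griffiths \cite{CG}, and for planes it is the one in the Introduction.

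\subsection{Higher triple lines}
If $L$ is a line of the second type, the pencil $J_2|_L$ is spanned by two squares. So there are coordinates with $L=\{x_2=\cdots=x_n=0\}$, $K_L=\{x_2=x_3=0\}$, and
$$f=x_2x_0^2+x_3x_1^2+\sum_{i,j\ge2}x_ix_j\ell_{ij}(x_0,x_1)+g(x_2,\ldots,x_n),\qquad \ell_{ij}=\ell_{ji}.$$

\begin{definition}[{\cite[Def. 2.5]{Z}}]\label{def_htl}
Such a line is a \textit{higher triple line} if the matrix of linear forms $(\ell_{ij})_{4\le i,j\le n}$ annihilates a nonzero constant vector.
\end{definition}

\begin{lemma}\label{lemma_conics}
\leavevmode
\begin{enumerate}
\item A line is a higher triple line if and only if it supports a double line of the second type.
\item Let $C$ be a singular conic of the second type, with plane $P$. Then $P\subseteq\bbP(K_C)$. Moreover, either $P$ lies in $X$ and is of the second type, or $C=2L$ and $P\cap X=3L$ for a line $L$.
\item Every plane of the second type contains a singular conic of the second type.
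\end{enumerate}
In particular, $X$ contains a singular conic of the second type if and only if it has a higher triple line or a plane of the second type.
\end{lemma}

\begin{proof}
If a conic $C$ of the second type contains a line $L$, then $K_C\subseteq K_L$ and $\codim K_L\ge2$. So $L$ is of the second type and $K_C=K_L$.

(1) Let $C$ be the double line on $L\subseteq X$ in the plane spanned by $L$ and $v$. A form $G$ vanishes on $C$ if and only if $G|_L=\partial_vG|_L=0$. Thus $C\subseteq X$ if and only if $v\in K_L$, and then
\begin{equation}\label{eqn_KC}
K_C=\{k\in K_L\mid \partial_v\partial_kf|_L=0\}.
\end{equation}
For $L$ of the second type and $v,k\in K_L$, we have $\partial_v\partial_kf|_L=2\sum_{i,j\ge4}k_i\ell_{ij}v_j$. So $K_C=K_L$ exactly when $(\ell_{ij})$ annihilates $(v_4,\ldots,v_n)$.

(2) If $C$ is a pair of distinct lines, $\bbP(K_C)$ contains both. If $C$ is a double line, then $v\in K_L=K_C$. In both cases $P\subseteq\bbP(K_C)$. Hence all partials of the ternary cubic $f|_P$ are multiples of the equation $c$ of $C$. If $f|_P\ne0$, it is therefore the cube of a linear form whose square defines $C$. If $f|_P=0$, then $K_P$ is the kernel of the map $K_C\to\C c$, $k\mapsto\partial_kf|_P$, so $\codim K_P\le3$.

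(3) The net $J_2|_P$ has a singular member $C$, and $\dim J_2|_C=2$.
\end{proof}

\subsection{Nets of conics}
We recall a standard fact on complete intersections \cite[\S2.3]{BH}. Let $q_1,q_2,q_3\in\C[x,y,z]$ be quadrics with no common zero in $\bbP^2$, and let $A=\C[x,y,z]/(q_1,q_2,q_3)$. Then $A_3$ is one-dimensional and is the socle of $A$, so it lies in every nonzero ideal. Moreover, for a matrix $G$ of linear forms,
\begin{equation}\label{eqn_socle}
(q_1,q_2,q_3)^T=G\cdot(x,y,z)^T\quad\Longrightarrow\quad \det G\ \text{spans}\ A_3.
\end{equation}

For a conic $C=\{c=0\}\subseteq X$ in a plane $P$ with coordinates $x,y,z$, put
$$W_C=\C c+J_2|_P,\qquad A_C=S/(I_C+J)=\C[x,y,z]/(W_C).$$

\begin{lemma}\label{lemma_algebra}
If $C$ is of the second type, then $W_C$ is a net without base points and $\dim(A_C)_3=1$. Otherwise $(A_C)_3=0$.
\end{lemma}

\begin{proof}
The system $W_C$ has no base points and has dimension $1+\codim K_C$. Three general members define a ring $A$ as above, and a fourth independent member kills its socle.
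\end{proof}

\section{The Zero Scheme $Y$}\label{sec_zero}

Write $x,y,z,w$ for $x_0,\ldots,x_3$. Let $Z_{s,t}\subseteq\bbP^n$, for $(s,t)\in\mathbb A^2$, be the family with ideal
\begin{equation}\label{eqn_family}
I=(z^2-ty^2,\ \ yw-sxz,\ \ zw-stxy,\ \ w^2-s^2tx^2,\ \ x_4,\ldots,x_n).
\end{equation}
These relations show that the monomials
\begin{equation}\label{eqn_basis}
x^iy^j,\qquad x^iy^jz,\qquad x^iw
\end{equation}
span $S[s,t]/I$ over $\C[s,t]$. They form a basis, because the substitution $z=\epsilon y$, $w=\epsilon sx$ with $\epsilon^2=t$ kills the four quadrics and keeps the monomials independent. So the family is flat. Also, $x$ is a nonzerodivisor on the ring of each fiber, so each specialization of $I$ is saturated. All four types of Theorem \ref{thm_CCN} occur.

\subsection{Type (I) and type (II) schemes}
These are the $Z=Z_{s,t}$ with $s\ne0$. The same substitution identifies $Z$ with $\bbP^1\times\Spec\C[\epsilon]/(\epsilon^2-t)$, and shows that
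\begin{equation}\label{eqn_pure}
S_1\to H^0(\cO_Z(1))\ \text{is onto},\qquad H^1(\cO_Z(d))=0\ \text{ for } d\ge-1.
\end{equation}

\subsection{Type (III) and type (IV) schemes}
These are the $Z=Z_{0,t}$. Let $\Lambda$ be the $3$-plane spanned by $Z$, let $P=\{w=0\}\subseteq\Lambda$, let $C\subseteq P$ be the conic defined by $c=z^2-ty^2$, and let $p=[1:0:\cdots:0]$. Then
$$I_Z=I_C\cap(I_p^2+I_\Lambda),$$
and $I_C/I_Z$ has basis $\{x^iw\}$. Thus these schemes correspond to triples $(C,p,\Lambda)$ consisting of a conic, a singular point of it, and a $3$-plane containing it. We write $Z=(C,p,\Lambda)$. The kernel of $\cO_Z\to\cO_C$ is supported at $p$, so $H^1(\cO_Z(3))=0$ here too.

\subsection{The section}
For each $Z=Z_{s,t}$ we now know that $H^1(\cO_Z(3))=0$ and $h^0(\cO_Z(3))=8$. So the eight cubic monomials in \eqref{eqn_basis} form a basis of $H^0(\cO_Z(3))$. By cohomology and base change, the spaces $H^0(\cO_Z(3))$ form a vector bundle $\mathcal E$ on $H(\bbP^n)$. It is generated by $S_3$, and those monomials are a frame for it along \eqref{eqn_family}.

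\begin{definition}
Let $\sigma$ be the section $Z\mapsto f|_Z$ of $\mathcal E$, and let $Y\subseteq H(\bbP^n)$ be its zero scheme. The points of $Y$ are the $Z$ contained in $X$.
\end{definition}

\section{Tangent Space of $Y$}\label{sec_tangent}

The tangent space of $Y$ at $Z$ is the kernel of
$$d\sigma_Z:T_ZH(\bbP^n)\to H^0(\cO_Z(3)).$$
Restricting $f$ to $\gamma Z$, for $\gamma\in GL(V)$, amounts to restricting $\gamma^*f$ to $Z$. The derivatives of $\gamma^*f$ at the identity are the combinations of the $x_i\,\partial f/\partial x_j$. Hence
\begin{equation}\label{eqn_orbit}
d\sigma_Z\big(T_Z(GL(V)\cdot Z)\big)=J_3|_Z.
\end{equation}
The family \eqref{eqn_family} supplies the remaining directions.

\begin{lemma}\label{lemma_slice}
A scheme $Z$ of type (III) or (IV) can be written as $Z_{0,t}$, in suitable coordinates, so that $T_ZH(\bbP^n)$ is spanned by $\partial_s$, $\partial_t$, and the tangent space to the orbit of $Z$.
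\end{lemma}

\begin{proof}
First let $Z=Z_{0,0}$. It determines the flag $p\in C_{\rm red}\subseteq P\subseteq\Lambda$, so its orbit has dimension at least $4n-6$. By Theorem \ref{thm_CCN}, it suffices to show that $\partial_s$ and $\partial_t$ are independent modulo the orbit. View tangent vectors as homomorphisms from the ideal sheaf of $Z$ to $\cO_Z$. For a linear vector field $\xi$, the vector $\xi+\alpha\partial_s+\beta\partial_t$ sends
$$z^2\mapsto\xi(z^2)-\beta y^2,\qquad yw\mapsto\xi(yw)-\alpha xz.$$
Here $\xi(z^2)\in(z)$ and $\xi(yw)\in(y,w)$, whereas $y^2\notin(z)+I_Z$ and $xz\notin(y,w)+I_Z$. So this vector can vanish only if $\alpha=\beta=0$.

Thus the map $GL(V)\times\mathbb A^2\to H(\bbP^n)$, $(\gamma,s,t)\mapsto\gamma Z_{s,t}$, is a submersion at $(1,0,0)$. It is then a submersion at $(1,0,t)$ for some $t\ne0$, which covers type (III).
\end{proof}

\begin{proposition}\label{prop_key}
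For $Z\in Y$, the cokernel of $d\sigma_Z$ has dimension at most one. It is nonzero if and only if $Z=(C,p,\Lambda)$ is of type (III) or (IV) and the following hold:
\begin{enumerate}
\item[(a)] $C$ is of the second type;
\item[(b)] $\Lambda\subseteq\bbP(K_C)$;
\item[(c)] the plane $P$ of $C$ lies in $X$, or $C=2L$ and the divisor $2p$ belongs to the pencil $J_2|_L$.
\end{enumerate}
For types (I) and (II), $d\sigma_Z$ is onto already on the tangent space to the orbit.
\end{proposition}

\begin{proof}
\textit{Types (I) and (II).} Two general members of $J_2$ have no common zero on $Z$. They give an exact Koszul sequence
$$0\to\cO_Z(-1)\to\cO_Z(1)^{\oplus2}\to\cO_Z(3)\to0.$$
By \eqref{eqn_pure}, $J_3|_Z=H^0(\cO_Z(3))$, and \eqref{eqn_orbit} applies.

\smallskip
\textit{Types (III) and (IV).} Take $Z=Z_{0,t}$ as in Lemma \ref{lemma_slice}. If $q\in J_2$ does not vanish at $p$, then $wq|_Z$ is a nonzero multiple of $x^2w$, which spans $(I_C/I_Z)_3$. Therefore
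$$H^0(\cO_Z(3))\big/J_3|_Z=(A_C)_3.$$
By Lemma \ref{lemma_algebra}, this is zero if (a) fails. Assume (a) from now on, so that it is one-dimensional.

Since $f\in I_Z$, expanding in powers of $w$ gives
$$f|_\Lambda=a\,(z^2-ty^2)+w\,(by+b'z)+w^2e,$$
where $a,b,b',e$ are linear and $a,b,b'$ do not involve $w$. By \eqref{eqn_family}, up to terms of second order in $(s,\tau)$, the restriction of $f$ to $Z_{s,t+\tau}$ is $\tau\,ay^2+s\,x(bz+tb'y)$. So
$$\coker d\sigma_Z=(A_C)_3\big/\langle\delta,\ ay^2\rangle,\qquad\text{where }\ \delta=x(bz+tb'y).$$
It remains to show that, in $A_C$, we have $\delta=0$ if and only if (b) holds, and $ay^2=0$ if and only if (c) holds.

Since $P\subseteq\bbP(K_C)$ by Lemma \ref{lemma_conics}(2), condition (b) says that $(\partial f/\partial w)|_P=by+b'z$ equals $\lambda c$ for some $\lambda\in\C$. If so, we may take $b=-\lambda ty$ and $b'=\lambda z$, and then $\delta=0$. If not, $by+b'z$ and $c$ are independent members of $W_C$ vanishing at $p$. Together with a member in $x^2+(y,z)$, they form a basis of $W_C$. By \eqref{eqn_socle}, $(A_C)_3$ is spanned by
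$$\det\begin{bmatrix}x&*&*\\0&b&b'\\0&-ty&z\end{bmatrix}=\delta.$$

If $P\subseteq X$, then $a=0$. Otherwise Lemma \ref{lemma_conics}(2) shows that $t=0$ and that $a$ is a nonzero multiple of $z$. Write $W_C=\langle z^2,q_1,q_2\rangle$ with $q_i\in J_2|_P$. Since $z$ is a nonzerodivisor modulo $(q_1,q_2)$, we have $zy^2\in(z^2,q_1,q_2)$ if and only if $y^2\in(z,q_1,q_2)$. This says that $2p$ belongs to $J_2|_L$.
\end{proof}

\section{Irreducibility and Reducedness of $Y$}\label{sec_reduced}

\begin{lemma}\label{lemma_dim}
The pairs $(C,p)$, where $C\subseteq X$ is a conic singular at $p$, form a family of dimension at most $3n-9$.
\end{lemma}

\begin{proof}
A pair with $C$ a double line is given by a line $L\in F$, a point of $L$, and a plane between $L$ and $\bbP(K_L)$. This makes at most $(2n-6)+1+(n-4)=3n-9$ parameters.

For the other pairs, let $\mathbb L=\{(L,p)\in F\times X\mid p\in L\}$, which is irreducible of dimension $2n-5$. The fiber of $\mathbb L\to X$ over $p$ is cut out by three equations in $\bbP^{n-1}$, so it is nonempty. Hence the general fiber has dimension $n-4$. Every fiber has dimension at most $n-3$, because the lines through $p$ sweep out a cone in $X\cap T_pX$. Projecting to the first factor, we get
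\[\dim\mathbb L\times_X\mathbb L\le\max\{(2n-5)+(n-4),\ (2n-6)+(n-3)\}=3n-9.\qedhere\]
\end{proof}

\begin{proposition}\label{prop_Y}
$Y=H(X)$ as schemes, and it is a local complete intersection of dimension $4n-12$.
\end{proposition}

\begin{proof}
Locally $Y$ is defined by $8$ equations, so each of its components has dimension at least $4n-12$. By Proposition \ref{prop_key}, $Y$ meets the orbit of type (II) in codimension $8$, hence in dimension at most $4n-13$. If $Z=(C,p,\Lambda)$ lies in $X$, then $\Lambda$ is the tangent space of $Z$ at $p$, so $P\subseteq\Lambda\subseteq T_pX$. These $Z$ depend on at most $(3n-9)+(n-4)=4n-13$ parameters.

So the pairs of skew lines are dense in $Y$. They form the image of a dense open subset of $F\times F$ under a two-to-one map. Thus $Y$ is irreducible of dimension $4n-12$, with $Y_{\rm red}=H(X)$. In particular it is a local complete intersection, hence Cohen--Macaulay. It is generically smooth by Proposition \ref{prop_key}, and therefore reduced.
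\end{proof}

\begin{corollary}\label{cor_sing}
The singular points of $H(X)$ are exactly its points $(C,p,\Lambda)$ that satisfy conditions \textup{(a), (b), (c)} of Proposition \ref{prop_key}. \qed
\end{corollary}

\section{Main Theorems and Applications}\label{sec_main}

\subsection{Cubic threefolds and general cubics}
\begin{proof}[Proof of Theorem \ref{thm_main}]
If $n=4$ and (a) holds, then $\bbP(K_C)$ is a plane, so (b) fails. Hence $H(X)$ is smooth. For any $n\ge4$, the bundle $\mathcal E$ on the smooth variety $H(\bbP^n)$ is generated by $S_3$. By Bertini's theorem, the zero scheme $Y=H(X)$ is smooth for general $f$.
\end{proof}

\subsection{Smoothness criterion}
\begin{proof}[Proof of Theorem \ref{thm_precise}]
By Lemma \ref{lemma_conics}, condition (2) says that $X$ has no singular conic of the second type. In that case (a) never holds, and $H(X)$ is smooth.

Conversely, let $C$ be such a conic, with plane $P$. If $C$ is reduced, then $P\subseteq X$ by Lemma \ref{lemma_conics}(2), and we let $p$ be its node. If $C=2L$, we choose $p$ so that $2p$ belongs to $J_2|_L$; every pencil of binary quadrics contains a square. Since $\dim\bbP(K_C)=n-2\ge3$, there is a $3$-plane $\Lambda$ with $P\subseteq\Lambda\subseteq\bbP(K_C)$. Write $P=\{w=0\}$ in $\Lambda$. Both $f|_P$ and $(\partial f/\partial w)|_P$ are multiples of $c$, so $f|_\Lambda\in(c,w^2)$. Thus $(C,p,\Lambda)$ lies in $X$, and it is a singular point of $H(X)$ by Corollary \ref{cor_sing}.
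\end{proof}

\begin{remark}\label{rmk_gap}
Case (3) in the proof of \cite[Prop. 3.5]{Z} asserts that $K_{L_1}\ne K_{L_2}$ for two distinct incident lines of the second type, because a plane cannot be tangent to a cubic along two lines. This assumes that the plane is not contained in $X$. If $P\subseteq X$ is of the second type and $L_1\cup L_2$ is a member of the net $J_2|_P$, then $K_{L_1}=K_{L_2}$. The resulting singular points of $H(X)$ are of type (III).
\end{remark}

\subsection{Normality and hypersurface singularities}
\begin{proof}[Proof of Proposition \ref{prop_normal}]
For a fixed pair $(C,p)$ satisfying (a), condition (b) leaves a $\bbP^{n-5}$ of choices for $\Lambda$. By Lemma \ref{lemma_dim}, the singular locus has dimension at most $4n-14$. So $H(X)$ is Cohen--Macaulay and smooth in codimension one, hence normal. Since $d\sigma_Z$ has corank at most one, $\dim T_ZH(X)\le\dim H(X)+1$ at every point.
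\end{proof}

\section{Dimension Count}\label{sec_count}

It remains to show that planes of the second type do not force higher triple lines.

\begin{proof}[Proof of Proposition \ref{prop_example}]
Let $n\ge5$. Put $\Pi=\{x_3=\cdots=x_n=0\}$ and $M=\{x_3=x_4=x_5=0\}$. The members of the linear system $B=(I_M+I_\Pi^2)_3$ are the cubics
$$f=x_3q_3+x_4q_4+x_5q_5+h,\qquad q_i\in\C[x_0,x_1,x_2]_2,\quad h\in(I_\Pi^2)_3.$$
For $n=5$, these are all the cubics containing $\Pi$. Let $f\in B$ be general. The net $N=J_2|_\Pi=\langle q_3,q_4,q_5\rangle$ has no base points, and its singular members form a curve. It contains no double line, since a general plane in $\bbP^5$ misses the Veronese surface. The cubic $X$ is smooth along $\Pi$ because $N$ has no base points, and elsewhere by Bertini's theorem. The plane $\Pi$ is of the second type.

Suppose that $X$ has a higher triple line $L$. Let $C$ be a double line of the second type on $L$, with plane $P$. If $P\subseteq X$, then $W_C=J_2|_P$, as both are nets. Since $N$ contains no double line, $P\ne\Pi$.

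\smallskip
\textit{Step 1: $B$ maps to zero in $A_C$.} The variety $D$ of double lines in $\bbP^n$ is a single $GL(V)$-orbit. On $D\times B$, consider the section $(C',f')\mapsto f'|_{C'}$ of the bundle with fibers $H^0(\cO_{C'}(3))$. As in \eqref{eqn_orbit}, its derivative at $(C,f)$ has image $(J_3+B)|_C$. Let $U$ be the open subset of its zero scheme where the derivative is onto. Then $U$ is smooth, so our general $f$ is a regular value of $U\to B$.

If $B$ had nonzero image in the one-dimensional space $(A_C)_3$, then $(C,f)$ would lie in $U$. Every element of $B$ would then lift to a tangent vector of $U$ at $(C,f)$. This means $B|_C\subseteq J_3|_C$, a contradiction.

\smallskip
\textit{Step 2: $P\subseteq M$, and we may assume $L\subseteq\Pi$.} By Step 1, the image of the ideal $I_M+I_\Pi^2$ in $A_C$ does not contain the socle, so it is zero. In degree one this gives $P\subseteq M$. For $n=5$ we have $M=\Pi$, so the proof is already finished in that case.

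In degree two it gives $\alpha\beta|_P\in W_C$ for all linear forms $\alpha,\beta\in I_\Pi$. No two such forms are independent on $P$, since otherwise $W_C=\langle\alpha^2,\alpha\beta,\beta^2\rangle$ would have a base point. So $P\cap\Pi$ is a line $L'=\{\alpha=0\}$, and $\alpha^2\in W_C$. If $L'\ne L$, then $P\subseteq X$ by Lemma \ref{lemma_conics}(2). Then $\alpha^2\in J_2|_P$ defines another double line of the second type in $P$, and we replace $C$ by it.

\smallskip
\textit{Step 3: the count.} Fix the $q_i$ and let $h$ vary. For $L\subseteq\Pi$, the space $K_L$ does not depend on $h$, and $L$ is of the second type only if it is a component of a member of $N$. So the pairs $(L,P)$ left by Step 2 lie in a fixed family of dimension at most $1+(n-5)=n-4$.

Fix one such pair. Choose $v_1,\ldots,v_{n-4}$ that span $\bbP(K_L)$ together with $\Pi$, with $[v_1]\in P$. Choose linear forms $\alpha_i\in I_\Pi$ with $\alpha_i(v_j)=\delta_{ij}$. By \eqref{eqn_KC}, the double line is of the second type only if
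$$\partial_{v_1}\partial_{v_i}f|_L=0,\qquad i=1,\ldots,n-4.$$
Adding $\alpha_1\alpha_i\ell$ to $h$, for a linear form $\ell$, changes the $i$-th expression by $(1+\delta_{1i})\,\ell|_L$ and leaves the others unchanged. So these equations impose $2(n-4)$ independent affine linear conditions on $h$. As $2(n-4)>n-4$, a general $h$ satisfies them for no pair $(L,P)$. This contradiction shows that $X$ has no higher triple line.
\end{proof}

\end{document}
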